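\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\al}{\alpha}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PGL}{{\rm PGL}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{tab}[thm]{Table}
\newtheorem*{conj}{Conjecture}

\begin{document}

\begin{center}
{\LARGE\bf Ap\'ery-like sequences that are not hypergeometric}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

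\begin{abstract}
We deform the three-term recurrence of the Franel numbers with a parameter $\al$ and prove that its solution is an integer sequence, after scaling, for every rational $\al$. If the denominator of $\al$ is at least $7$, the generating Heun function is transcendental over all algebraic pull-backs of hypergeometric functions ${}_pF_{p-1}$. For parameters that are distinct modulo $\ZZ$ and sign, these Heun functions are algebraically independent over those pull-backs. This gives infinitely many explicit counterexamples, each with only four singular points, to a conjecture of van Hoeij and Kunwar. A further member of the family is a counterexample that is the diagonal of a rational function.
\end{abstract}

\section{Introduction}

The Franel numbers $v_n=\sum_k\binom nk^3$ satisfy
\[ (n+1)^2v_{n+1}=(7n^2+7n+2)v_n+8n^2v_{n-1}. \]
It is rare for a recurrence of this shape to have a solution in integers. The sporadic examples found by Zagier \cite{Za}, among them this one and Ap\'ery's sequence for $\zeta(2)$, all have a modular parametrization. Their generating functions are therefore pull-backs of Gauss hypergeometric functions.

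Dwork \cite{Dw} conjectured that every globally nilpotent second order equation has algebraic solutions or is a weak pull-back of a Gauss equation. Krammer \cite{Kr} disproved this by means of a Shimura curve. Bouw and M\"oller \cite{BM} obtained counterexamples from Teichm\"uller curves. Their equations have power series solutions with $S$-integral coefficients in a real quadratic field, and Bogo \cite{Bo} extended this $S$-integrality to Kobayashi geodesics. Over $\ZZ$, on the other hand, experiments with integer sequences led to the following statement.

\begin{conj}[van Hoeij and Kunwar {\cite[Conj.~1]{HK}}]
Let $y\in\ZZ[[x]]$ be a non-zero solution of a Fuchsian equation of order two. Then $y$ is algebraic, or
\[ y=r_0S+r_1S',\qquad S={}_2F_1(a,b;c;f), \]
where $f,r_0,r_1$ are algebraic functions, $a,b\in\QQ$ and $c$ is a positive integer.
\end{conj}

Similarly, the non-trivial Heun functions found as diagonals of rational functions in \cite{ABKM} are all expressed there by pull-backs of Gauss functions.

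Two recent papers come closest to ours. Van Hoeij, van Straten and Zudilin \cite{HSZ} found a family of equations over $\QQ$ which they expect to contradict the conjecture. Fres\'an, Lam and Qin \cite{FLQ} proved that some $G$-functions of order two are not polynomials in algebraic pull-backs of functions ${}_pF_{p-1}$. They obtained infinitely many inequivalent ones by applying known cases of the Andr\'e--Pink--Zannier conjecture to local systems studied by Lam and Litt, to which the example of \cite{HSZ} also belongs. So the conjecture was expected to fail. We prove that it fails already for Heun equations, that is, for the least possible number of singular points, and under an explicit condition on a parameter.

Define $v_n(\al)\in\QQ[\al]$ by $v_{-1}=0$, $v_0=1$ and
\begin{equation}\label{rec}
\begin{split}
(n+1)^2v_{n+1}={}&\bigl(7n^2+(7+36\al)n+2(1+3\al)(1+6\al)\bigr)v_n\\
&+8(n+3\al)(n+6\al)v_{n-1}.
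\end{split}
\end{equation}
Put $F_\al(x)=\sum_{n\ge0}v_n(\al)x^n$. For $\al\in\QQ$ we write $m$ for its denominator. We call $\al$ {\it admissible} if $m\ge7$ or $\al=-\frac15$. By a {\it hypergeometric equation} we mean
\[ \Bigl(\prod_{i=1}^p(\theta+b_i-1)-z\prod_{i=1}^p(\theta+a_i)\Bigr)h=0,\qquad \theta=z\frac{d}{dz},\quad a_i,b_i\in\QQ, \]
of any order $p\geq1$.

\begin{introthm}
\begin{enumerate}
\item[a)] For every $\al\in\QQ$ the series $F_\al(m^4x)$ lies in $\ZZ[[x]]$ and satisfies a Heun equation.
\item[b)] The series $F_{-1/5}$ is the diagonal of a rational function in four variables over $\QQ$.
\item[c)] Let $A$ be a finite set of admissible numbers with $\al\pm\beta\notin\ZZ$ for distinct $\al,\beta\in A$. Let $h_1,\dots,h_s$ be solutions of hypergeometric equations and let $f_1,\dots,f_s$ be non-constant algebraic functions. Then the functions $F_\al,F_\al'$, $\al\in A$, are algebraically independent over the differential field generated over $\CC(x)$ by the $f_i$ and the $h_i\circ f_i$.
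\end{enumerate}
In particular $F_\al(m^4x)$ contradicts the conjecture for every admissible $\al$.
\end{introthm}

In c) one may take any branches of the functions on a common disc. The theorem does not affect Zagier's conjecture in \cite{Za}, since \eqref{rec} lies in his three-parameter family only for $\al=0$.

In Section~\ref{Euler} we obtain $F_\al$ as an Euler transform of a cubic pull-back of a Gauss function. That Euler transforms of pull-backs can fail to be pull-backs was used by Dettweiler and Reiter \cite{DR} and by Reiter \cite{Re}. Section~\ref{Int} contains the proofs of a) and b) and some examples. In Section~\ref{Mono} we show that the monodromy of $F_\al$ is not a pull-back along a rational function of degree greater than one. In Section~\ref{Hodge} we pass from rational functions to algebraic correspondences, using the period maps of two Galois conjugate local systems. Part c) follows in Section~\ref{Ind}, where we use the reduction to a single hypergeometric equation from \cite{FLQ}.

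\section{The Euler transform of a cubic pull-back}\label{Euler}

The rational function
\[ z=\frac{27x^2}{(1-2x)^3},\qquad 1-z=\frac{(1+x)^2(1-8x)}{(1-2x)^3}, \]
is ramified only at $x=0$, $-1$ and $\frac12$. For $1+3\al\notin\ZZ_{\le0}$ we put
\begin{equation}\label{G}
G_\al(x)=(1-2x)^{-1-3\al}\,{}_2F_1\bigl(\al+\tfrac13,\al+\tfrac23;1+3\al;z\bigr)=\sum_{n\ge0}g_nx^n.
\end{equation}
We abbreviate
\[ p(x)=x(1+x)(1-8x),\qquad \lambda=2(1+3\al)(1+6\al), \]
and write $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{lemma}\label{pull}
The function $G_\al$ satisfies
\[ p(x)y''+\bigl(1+6\al-(14+36\al)x-24(1+\al)x^2\bigr)y'-\bigl(\lambda+8(1+3\al)x\bigr)y=0. \]
\end{lemma}

\begin{proof}
The Gauss equation in \eqref{G} has the exponents $(0,-3\al)$, $(0,\al)$ and $(\al+\frac13,\al+\frac23)$ at $z=0,1,\infty$. After pulling back and multiplying by $(1-2x)^{-1-3\al}$, the point $x=\frac12$ has exponents $0,1$ and no logarithmic solution. Hence it is an ordinary point. The other points give the Riemann scheme
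\[ \left(\begin{array}{cccc}
0&-1&\frac18&\infty\\ 0&0&0&1\\ -6\al&2\al&\al&1+3\al
\end{array}\right). \]
This determines the equation apart from the constant term in the coefficient of $y$. That term is found by setting $x=0$ and using $g_0=1$, $g_1=2(1+3\al)$.
\end{proof}

Up to a constant factor, the Euler integral
\[ \int_0^x(x-t)^{-1-6\al}\,t^{6\al}G_\al(t)\,dt \]
multiplies $g_n$ by $(1+6\al)_n/n!$. We work directly with this operation on coefficients.

\begin{cor}\label{formula}
Let $1+3\al\notin\ZZ_{\le0}$. Then $v_n(\al)=\frac{(1+6\al)_n}{n!}\,g_n$. Thus $F_\al$ is the Hadamard product of $(1-x)^{-1-6\al}$ and $G_\al$. Explicitly,
\begin{equation}\label{sum}
v_n(\al)=\sum_{0\le2k\le n}2^{n-2k}\,\frac{(1+6\al)_n\,(1+3\al+k)_n}{n!\,(n-2k)!\,k!\,(1+\al)_k}.
\end{equation}
\end{cor}

\begin{proof}
Lemma~\ref{pull} says that
\[ (n+1)(n+1+6\al)g_{n+1}=\bigl(7n^2+(7+36\al)n+\lambda\bigr)g_n+8n(n+3\al)g_{n-1}. \]
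Multiplication by $(1+6\al)_n/n!$ turns this into \eqref{rec}. Since
\[ 27^k(\al+\tfrac13)_k(\al+\tfrac23)_k(1+\al)_k=(1+3\al)_{3k}, \]
the $k$-th term of the Gauss series in \eqref{G} contributes
\[ \frac{(1+3\al)_{3k}}{k!\,(1+\al)_k(1+3\al)_k}\cdot\frac{2^{n-2k}(1+3\al+3k)_{n-2k}}{(n-2k)!} \]
to $g_n$. This gives \eqref{sum}.
\end{proof}

For every $\al$ the recurrence \eqref{rec} says that $F_\al$ is a solution of the Heun equation
\begin{equation}\label{L}
L_\al y:=p(x)y''+\bigl(1-(14+36\al)x-24(1+3\al)x^2\bigr)y'-\lambda(1+4x)y=0,
\end{equation}
whose Riemann scheme is
\begin{equation}\label{scheme}
\left(\begin{array}{cccc}
0&-1&\frac18&\infty\\ 0&0&0&1+3\al\\ 0&-4\al&-5\al&1+6\al
\end{array}\right).
\end{equation}

\begin{rem}
For $\al=0$ formula \eqref{sum} is MacMahon's expression for the Franel numbers. The exponent differences $0,3\al,4\al,5\al$ correspond to the cone angles of the hyperbolic structures on the modular curve $Y_1(6)$ studied by Ghazouani and Pirio \cite{GP}. The parameters in \eqref{G} were chosen to produce these angles, but no result of \cite{GP} is needed below.
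\end{rem}

\section{Integrality and examples}\label{Int}

\begin{lemma}\label{Landau}
For integers $a,k\ge0$ and $n\ge2k$ the number
\[ \frac{(6a+n)!\,(3a+k+n)!\,a!}{(6a)!\,(3a+k)!\,(a+k)!\,n!\,(n-2k)!\,k!} \]
is an integer.
\end{lemma}

\begin{proof}
By Legendre's formula for the valuation of a factorial, it suffices to show that
\begin{align*}
\Delta={}&\bigl(\lfloor6u+s\rfloor-\lfloor6u\rfloor\bigr)+\bigl(\lfloor3u+t+s\rfloor-\lfloor3u+t\rfloor\bigr)\\
&-\bigl(\lfloor u+t\rfloor-\lfloor u\rfloor\bigr)-\lfloor s-2t\rfloor-\lfloor s\rfloor-\lfloor t\rfloor
\end{align*}
is non-negative for all real $u,s,t$. The function $\Delta$ has period $1$ in each variable. So let $0\le s,t<1$ and $u=-b$ with $0<b\le1$.

The first two brackets count the integers in the intervals
\[ (-6b,\,s-6b]\qquad\text{and}\qquad(t-3b,\,s+t-3b]. \]
The third bracket is $1$ if $b\le t$ and $0$ otherwise. The term $-\lfloor s-2t\rfloor$ is non-negative, and it is positive if $s<2t$. Hence we may assume $b\le t$ and $2t\le s$. If $t<3b$, the second interval contains $0$, because $s+t\ge3t\ge3b$. If $t\ge3b$, the first interval contains $0$, because $s\ge2t\ge6b$. In both cases $\Delta\ge0$.
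\end{proof}

\begin{cor}\label{integral}
The polynomial $v_n(\al)$ is a $\ZZ$-linear combination of the $\binom\al j$ with $0\le j\le2n$. If $\al\in\QQ$, then $m^{4n}v_n(\al)\in\ZZ$. If $m$ is an odd prime, then even $m^{3n}v_n(\al)\in\ZZ$.
\end{cor}

\begin{proof}
By \eqref{rec} the degree of $v_n$ is at most $2n$. For an integer $\al=a\ge0$, the fraction in \eqref{sum} is the number in Lemma~\ref{Landau}. So $v_n$ takes integer values on $\ZZ_{\ge0}$, which proves the first claim.

Let $\ell$ be a prime. If $\ell\nmid m$, then $\binom\al j$ is $\ell$-integral. If $\ell^e$ exactly divides $m$, with $e\geq1$, then the $\ell$-adic valuation of $\binom\al j$ is at least $-je-j/(\ell-1)$. The other claims follow.
\end{proof}

Together with \eqref{L} this proves part a) of the Theorem.

\begin{tab}
The first terms of the integer sequences $a_n=N^nv_n(\al)$:
\[
\begin{array}{rr|rrrr}
\al&N&a_0&a_1&a_2&a_3\\ \hline
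0&1&1&2&10&56\\
-1/5&125&1&-20&-6650&-2845500\\
-1/7&343&1&56&62524&86477160\\
1/7&343&1&1820&4439890&11065721940
\end{array}
\]
For instance, the recurrence for the second row is
\[ (n+1)^2a_{n+1}=5(175n^2-5n-4)a_n+5000(5n-3)(5n-6)a_{n-1}. \]
\end{tab}

\begin{prop}
The series $F_{-1/5}$ is the diagonal of a rational function in four variables over $\QQ$.
\end{prop}

\begin{proof}
For $\al=-\frac15$ the Gauss function in \eqref{G} is ${}_2F_1(\frac2{15},\frac7{15};\frac25;z)$. Its exponent differences $\frac35,\frac13,\frac15$ form an icosahedral entry of Schwarz's list, so $G_{-1/5}$ is algebraic. By Furstenberg \cite{Fu}, an algebraic series in $\QQ[[x]]$ is the diagonal of a rational power series in two variables. Let $R_1(x_1,x_2)$ and $R_2(x_3,x_4)$ be such series for $(1-x)^{1/5}$ and $G_{-1/5}$. The diagonal of $R_1R_2$ is the Hadamard product of these two functions. By Corollary~\ref{formula} it equals $F_{-1/5}$.
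\end{proof}

\section{Monodromy}\label{Mono}

From now on $\al$ is admissible. In particular $6\al\notin\ZZ$.

\begin{defn}
A {\it projective system} on a smooth connected projective complex curve $X$ is a conjugacy class of homomorphisms $\pi_1(X\setminus\Sigma)\to\PGL_2(\CC)$. Here $\Sigma$ is a finite set, which we are free to enlarge. The {\it order} of a point is the order of its local monodromy. A point is {\it singular} if its order is not $1$. We denote the projective system of $L_\al$ by $\cL_\al$, and we put $T=\{0,-1,\frac18,\infty\}$.
\end{defn}

\begin{lemma}\label{local}
\begin{enumerate}
\item[(i)] The singular points of $\cL_\al$ are the four points of $T$. If $m\ge7$, then $0$ is the only one of infinite order, and any two of the other three orders have least common multiple $m$. If $\al=-\frac15$, then $0$ and $\frac18$ have infinite order, while $-1$ and $\infty$ have order $5$.
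\item[(ii)] The Zariski closure of the monodromy group of $L_\al$ has identity component $\SL_2(\CC)$.
\item[(iii)] A M\"obius transformation that preserves $T$ and fixes a point of $T$ is the identity. So is every M\"obius transformation $\mu$ with $\mu^*\cL_\al\cong\cL_\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The double exponent at $0$ gives a non-trivial unipotent element. If $m\ge7$, the other exponent differences in \eqref{scheme} are not integers. So the orders are $m/\gcd(m,k)$ for $k=3,4,5$, and these three values of $k$ are pairwise coprime.

Let $\al=-\frac15$. The exponents at $\frac18$ are $0$ and $1$. In \eqref{L} the coefficients of $y''$ and $y'$ vanish at $\frac18$, and that of $y$ does not. Hence every holomorphic solution vanishes at $\frac18$, so there is a logarithmic solution.

(ii) Suppose the monodromy is reducible. Then there is a solution $(1+x)^{e_1}(1-8x)^{e_2}P(x)$, where $P$ is a polynomial, $e_1\in\{0,-4\al\}$ and $e_2\in\{0,-5\al\}$. Comparison with the exponents at $\infty$ shows that $e_1+e_2+3\al$ or $e_1+e_2+6\al$ is an integer. These numbers are $\pm\al,\pm2\al,\pm3\al,\pm6\al$, a contradiction. An irreducible subgroup of $\PGL_2(\CC)$ with a non-trivial unipotent element is Zariski dense. Finally, the determinant of the monodromy has finite order.

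(iii) The set $T$ has cross-ratio $9$. So its stabilizer is a Klein four-group acting freely on $T$. If $\mu^*\cL_\al\cong\cL_\al$ and $m\ge7$, then $\mu$ fixes $0$ by (i). If $\al=-\frac15$, then $\mu$ fixes $-1$, the only point where the ratio of the eigenvalues is $e^{\pm2\pi i/5}$.
\end{proof}

\begin{prop}\label{primitive}
Let $\psi:\PP^1\to\PP^1$ have degree $d\geq1$, and let $\cN$ be a projective system with $\psi^*\cN\cong\cL_\al$. Then $d=1$.
\end{prop}

\begin{proof}
Assume $d>1$. By Lemma~\ref{local} (iii), $\psi$ has no non-trivial deck transformation. Thus $d\ge3$.

By Lemma~\ref{local} (ii), $\cN$ has at least three singular points. For such a point $s$, let $n_s$ be its order and put
\[ k_s=\#\bigl(T\cap\psi^{-1}(s)\bigr),\qquad r_s=d-\#\psi^{-1}(s). \]
A point above $s$ that is not in $T$ has ramification index divisible by $n_s$. If $n_s=\infty$, then all points above $s$ have infinite order. Together with the Riemann--Hurwitz formula this gives
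\begin{equation}\label{RH}
r_s\ge(d-k_s)\Bigl(1-\frac1{n_s}\Bigr),\qquad\sum_sr_s\le2d-2,\qquad\sum_sk_s=4.
\end{equation}

{\it Case i) $m\ge7$.} The map $\psi$ is totally ramified at $0$, so we may regard it as a polynomial in $w=1/x$. The other points of $T$ are $w=-1,0,8$. The singular points different from $\psi(0)$ satisfy $\sum r_s\le d-1$ and $\sum k_s=3$. Three of them would contribute at least $(3d-3)/2$ to the first sum. So there are exactly two, $s_1$ and $s_2$, and we may assume that $(k_{s_1},k_{s_2})$ is $(2,1)$ or $(3,0)$. By Lemma~\ref{local} (i), $m$ divides $n_{s_1}$.

For $(2,1)$ we get $\frac67(d-2)+\frac12(d-1)\le d-1$. Hence $d=3$, and both fibres consist of a double and a simple point. Above $s_2$ it is the simple point that lies in $T$. Up to affine changes of coordinates, $\psi=w^3-3w$, $s_1=-2$ and $s_2=2$. The three points are then $-2,1,2$. This set is not affinely equivalent to $\{-1,0,8\}$.

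For $(3,0)$ we get $\frac67(d-3)+\frac d2\le d-1$, so $d\le4$. Then $\psi-s_2$ is the cube of a linear polynomial or the square of a quadratic one. In both cases there is a non-trivial deck transformation.

{\it Case ii) $\al=-\frac15$.} If $\psi(0)\ne\psi(\frac18)$, then $\psi$ is totally ramified at both points and hence cyclic, which is excluded. So $\{0,\frac18\}$ is a fibre. The remaining singular points, at least two in number, satisfy $\sum r_s\le d$ and $\sum k_s=2$.

Since $\frac85(d-1)>d$, the points $-1$ and $\infty$ have the same image $s_1$. Now $r_{s_1}\ge\frac45(d-2)>0$, and every further singular point contributes at least $d/2$. So there is exactly one further point $s_2$, and $d\le5$. This leaves no room for a third point above $s_1$. Therefore $r_{s_1}=d-2$ and $r_{s_2}\le2$, so the ramification indices above $s_2$ are $(3)$ or $(2,2)$.

Choose a coordinate $u$ that takes the values $0,\infty$ on $\{0,\frac18\}$, in either order. The ratio of its values at the two points above $s_1$ is then $(8/9)^{\pm1}$. Normalize the target so that $\psi(0)=\infty$ and $s_2=0$.

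If $d=3$, we may assume $\psi=(u+1)^3/u$. The only other critical value is $\frac{27}4$, and
\[ (u+1)^3-\tfrac{27}4u=(u-\tfrac12)^2(u+4). \]
The ratio is $(-8)^{\pm1}$, a contradiction.

If $d=4$, we may assume $\psi=P(u)^2/u^a$, where $P$ is a monic quadratic with $P(0)\ne0$ and $a\in\{1,2\}$. For $a=2$ the map $u\mapsto P(0)/u$ is a deck transformation. So $a=1$, and $P^2-s_1u$ has exactly two distinct roots. It is not the square of a monic quadratic $P_1$, since $s_1u=(P-P_1)(P+P_1)$ is impossible. After scaling $u$ it thus equals $(u-1)^3(u-r)$ with $r\ne1$. Put $q=P(0)$. The coefficients of $u^3$, $u^2$ and $1$ give
\[ \tfrac14(r+3)^2+2q=3+3r,\qquad q^2=r. \]
Hence $(q-1)^3(q+3)=0$ and $r=9$. This is again a contradiction.
\end{proof}

\section{Period maps and correspondences}\label{Hodge}

An operator over $\overline\QQ(x)$ is called {\it geometric} if it is a product of irreducible factors of Picard--Fuchs operators. We use the following known facts.

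\begin{thm}\label{known}
\begin{enumerate}
\item[(i)] {\rm(Andr\'e \cite[Chap.~II]{An})} The Hadamard product of two series in $\overline\QQ[[x]]$ that are annihilated by geometric operators is annihilated by a geometric operator.
\item[(ii)] {\rm(Deligne \cite[Prop.~1.13]{De})} On a smooth algebraic curve, every irreducible complex factor of the local system of a polarizable variation of Hodge structure underlies a polarizable complex variation of Hodge structure. The latter is unique up to renumbering.
\item[(iii)] {\rm(Griffiths, Schmid \cite{Sc})} For a factor of a Picard--Fuchs system, the Hodge filtration consists of algebraic subbundles of the associated connection with regular singularities.
\end{enumerate}
\end{thm}

Gauss equations with rational parameters are geometric, and so are their rational pull-backs and their twists by radicals. By Corollary~\ref{formula} and Theorem~\ref{known} (i), a geometric operator annihilates $F_\al$. As $L_\al$ is irreducible, its monodromy representation $\rho$ is a factor of the local system of a Picard--Fuchs equation. That local system is defined over $\QQ$, so $\rho^\sigma$ is also a factor for every automorphism $\sigma$ of $\CC$.

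Each $\rho^\sigma$ contains a non-trivial unipotent element and so is not unitary. Its Hodge filtration is therefore given by a line subbundle, which is not flat since $\rho^\sigma$ is irreducible. The position of this line defines the {\it period map} $\tau_\sigma$. It is a non-constant multivalued holomorphic map from $\PP^1\setminus T$ to $\PP^1$, and its monodromy is the projectivization of $\rho^\sigma$. By Theorem~\ref{known} (iii), $\tau_\sigma$ is a quotient of two solutions of a second order equation over $\CC(x)$. So its Schwarzian derivative $\{\tau_\sigma,x\}$ lies in $\CC(x)$. We write $\tau=\tau_{\rm id}$.

One of the numbers $\cos2\pi k\al$, $k=3,4,5$, is irrational. Otherwise $m$ would divide $12$, so $m=12$, and then $\cos10\pi\al$ is irrational. We fix an automorphism $\sigma$ that moves one of them. Then $\rho$ and $\rho^\sigma$ are not projectively conjugate, so $\tau_\sigma$ is not a M\"obius transform of $\tau$. Hence
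\[ Q=\bigl(\{\tau_\sigma,x\}-\{\tau,x\}\bigr)\,dx^2 \]
is a non-zero rational quadratic differential. It does not depend on the coordinate $x$. Let $u$ be a local coordinate with $du^2=Q$. It is unique up to $u\mapsto\pm u+c$. We put
\[ I=\{\tau,u\},\qquad J=(dI)^2/Q. \]
For any coordinate $t$, the chain rule for the Schwarzian gives
\begin{equation}\label{chain}
\{\tau,t\}\,dt^2=I\,Q+\{u,t\}\,dt^2.
\end{equation}
If $Q/dt^2$ is a rational function of $t$, then so is $\{u,t\}$. Taking $t=x$ shows that $I,J\in\CC(x)$.

\begin{lemma}\label{IJ}
We have $\CC(I,J)=\CC(x)$.
\end{lemma}

\begin{proof}
If $I$ were constant, $\tau$ would be a M\"obius transform of $u$ or of some $e^{cu}$. Analytic continuation changes $u$ only by a sign and a translation. The monodromy of $\tau$ would then preserve a point or a pair of points, against Lemma~\ref{local} (ii). So $I$ is non-constant.

By L\"uroth's theorem, $\CC(I,J)=\CC(\psi)$ for a non-constant rational function $\psi$. Then $Q=(dI)^2/J$ lies in $\CC(\psi)\,d\psi^2$. By \eqref{chain} we get $\{\tau,\psi\}=R(\psi)$ with a rational function $R$. Thus $\cL_\al$ is the pull-back along $\psi$ of the projective system of $y''+\frac12Ry=0$. Proposition~\ref{primitive} gives $\deg\psi=1$.
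\end{proof}

\begin{defn}
Projective systems on two curves are {\it commensurable} if their pull-backs along non-constant maps from a third curve are isomorphic.
\end{defn}

\begin{prop}\label{core}
Let $\cM$ be a projective system on $X$ that is commensurable with $\cL_\al$. Then $\cM\cong\varphi^*\cL_\al$ for a non-constant map $\varphi:X\to\PP^1$.
\end{prop}

\begin{proof}
Choose $\pi:C\to\PP^1$ and $\eta:C\to X$ with $\pi^*\cL_\al\cong\eta^*\cM$. We may assume that $\eta$ is Galois. Let $g$ be a deck transformation of $\eta$. Then $(\pi g)^*\cL_\al\cong\pi^*\cL_\al$.

So $(\pi g)^*\rho$ and $\pi^*\rho$ differ by a character. This character has finite order, because $\det\rho$ has. Both representations are irreducible by Lemma~\ref{local} (ii). By the uniqueness in Theorem~\ref{known} (ii), their period maps $\tau\circ\pi g$ and $\tau\circ\pi$ differ by a M\"obius transformation. The same holds for $\rho^\sigma$ and $\tau_\sigma$.

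It follows that $Q$, $I$ and $J$ have the same pull-backs under $\pi g$ and $\pi$. Lemma~\ref{IJ} now gives $\pi g=\pi$. Hence $\pi=\varphi\eta$ for some $\varphi:X\to\PP^1$.

After conjugation, the representations of $\varphi^*\cL_\al$ and $\cM$ agree on the normal subgroup defined by $\eta$. The image of this subgroup has trivial centralizer in $\PGL_2(\CC)$. So the two representations agree everywhere.
\end{proof}

\begin{cor}\label{incomm}
\begin{enumerate}
\item[(i)] The system $\cL_\al$ is not commensurable with a projective system on $\PP^1$ that has at most three singular points.
\item[(ii)] If $\al,\beta$ are admissible and $\cL_\al$, $\cL_\beta$ are commensurable, then $\al-\beta\in\ZZ$ or $\al+\beta\in\ZZ$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Otherwise $\varphi^*\cL_\al$ has at most three singular points for a rational function $\varphi$ of some degree $d$. By the Riemann--Hurwitz formula, $\varphi^{-1}(T)$ has at least $2d+2$ points. All points above $0$ are singular. By Lemma~\ref{local} (i), at most one point of $T$ has order $2$. Hence
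\[ 2d+2\le3+d\bigl(\tfrac12+\tfrac13+\tfrac13\bigr), \]
which forces $d=1$. But $\cL_\al$ has four singular points.

(ii) We have $\cL_\beta\cong\varphi^*\cL_\al$. Proposition~\ref{primitive} for $\beta$ shows that $\varphi$ is a M\"obius transformation, and it preserves $T$. Counting the points of infinite order, we see that either $\al=\beta=-\frac15$ or both denominators are at least $7$. In the second case $\varphi$ fixes $0$, so it is the identity. Comparing local monodromies gives $k\al\equiv\pm k\beta\pmod\ZZ$ for $k=3,4,5$. Two of the three signs agree, and the corresponding values of $k$ are coprime.
\end{proof}

\section{Algebraic independence}\label{Ind}

We recall the structure of hypergeometric equations.

\begin{thm}[Beukers and Heckman \cite{BH}, Katz {\cite[\S\S3.5, 3.7]{Ka}}]\label{BHK}
Every composition factor of a hypergeometric equation has order one or is an irreducible hypergeometric equation. For an irreducible hypergeometric equation $H$ of order $p$, one of the following holds.
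\begin{enumerate}
\item[(i)] $H$ is Kummer induced. Then its pull-back along some power map is a direct sum of multiplicative translates of a hypergeometric equation of smaller order.
\item[(ii)] $H$ is Belyi or inverse Belyi induced. Then its monodromy group is virtually abelian.
\item[(iii)] The derived group of the identity component of the differential Galois group is trivial, $\SL_p$, $\Sp_p$ or $\SO_p$.
\end{enumerate}
\end{thm}

\begin{lemma}\label{three}
Let $H$ be as in Theorem~\ref{BHK} {\rm(iii)}, and let $\mathfrak a\cong\mathfrak{sl}_2$ be an ideal of the Lie algebra of its differential Galois group. Then the adjoint action on $\mathfrak a$ defines a projective system with at most three singular points, either on the $z$-line or on a double cover of it of genus zero.
\end{lemma}

\begin{proof}
The group in (iii) must be $\SL_2$, $\SO_3$ or $\SO_4$. In the first two cases the whole monodromy group preserves $\mathfrak a$. It acts through ${\rm Aut}(\mathfrak a)\cong\PGL_2(\CC)$, with singular points among $0,1,\infty$.

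In the third case the local monodromy at $1$ normalizes $\SO_4$, is not the identity, and fixes a hyperplane pointwise. So it is an orthogonal reflection, and it interchanges the two simple ideals of $\mathfrak{so}_4$. The stabilizer of $\mathfrak a$ therefore defines a double cover branched at $1$ and at exactly one of $0,\infty$. This cover has genus zero. The local monodromy above $1$ is trivial, and there are three points above $\{0,\infty\}$.
\end{proof}

\begin{proof}[Proof of part c) of the Theorem]
Let $H_i$ be the hypergeometric equation of $h_i$. Choose a curve $C$, finite over the $x$-line, on which the $f_i$ are rational. Let $\mathbf G$ be the differential Galois group over $\CC(C)$ of
\[ \bigoplus_{i=1}^s f_i^*H_i\ \oplus\ \bigoplus_{\al\in A}L_\al. \]
All singularities are regular, so $\mathbf G$ is the Zariski closure of the monodromy group (see \cite{PS} for this and for the Galois correspondence). Replacing $C$ by a finite cover does not change the Lie algebra $\mathfrak g$ of $\mathbf G$. We use this freely, and in particular we assume that $\mathbf G$ is connected.

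By Lemma~\ref{local} (ii), each $L_\al$ gives a surjection $\mathfrak g\to\mathfrak{sl}_2$. Fix a Levi subalgebra of $\mathfrak g$. The surjection kills the radical and all simple factors of the Levi subalgebra except one, which we call $\mathfrak s_\al$. Two surjections onto $\mathfrak{sl}_2$ that single out the same factor differ by an automorphism of $\mathfrak{sl}_2$. Since $\mathbf G$ is connected, they define isomorphic projective systems on $C$. By Corollary~\ref{incomm} (ii), the $\mathfrak s_\al$ are therefore pairwise distinct.

We claim that $\mathfrak s_\al$ acts trivially on the solutions of every $f_i^*H_i$. Suppose not. Being simple, $\mathfrak s_\al$ then acts non-trivially on the pull-back of a composition factor of $H_i$. By Theorem~\ref{BHK} and induction on the order, it acts non-trivially on some $f^*H$, where $f$ is a non-constant algebraic function and $H$ is as in Theorem~\ref{BHK} (iii). It thus maps isomorphically onto a simple ideal of the reductive Lie algebra of $H$. By Lemma~\ref{three} and the previous paragraph, $\cL_\al$ is commensurable with a projective system on $\PP^1$ having at most three singular points. This contradicts Corollary~\ref{incomm} (i).

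Let $K$ be the Picard--Vessiot field of $\bigoplus f_i^*H_i$ over $\CC(C)$. It contains the field named in c). By what we have shown, the Galois group of $\bigoplus L_\al$ over $K$ is $\prod_{\al\in A}\SL_2(\CC)$. The stabilizer of the tuple $(F_\al)_{\al\in A}$ of non-zero solutions has codimension $2|A|$ in this group. Its fixed field is the differential field $K(F_\al,F_\al':\al\in A)$, which therefore has transcendence degree $2|A|$ over $K$.
\end{proof}

\begin{rem}
Some condition on the denominator is necessary. The series $F_0=G_0$ is a pull-back of a Gauss function, and $F_{-1/6}=F_{-1/3}=1$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABKM} Y. Abdelaziz, S. Boukraa, C. Koutschan and J.-M. Maillard, {\it Heun functions and diagonals of rational functions (unabridged version)}, arXiv:1910.10761.

\bibitem{An} Y. Andr\'e, {\it $G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

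\bibitem{BH} F. Beukers and G. Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. 95 (1989), 325--354.

\bibitem{Bo} G. Bogo, {\it Integrality of Picard--Fuchs differential equations of Kobayashi geodesics and applications}, arXiv:2512.09188.

\bibitem{BM} I. Bouw and M. M\"oller, {\it Differential equations associated with nonarithmetic Fuchsian groups}, J. London Math. Soc. 81 (2010), 65--90.

\bibitem{De} P. Deligne, {\it Un th\'eor\`eme de finitude pour la monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67, Birkh\"auser, 1987, 1--19.

\bibitem{DR} M. Dettweiler and S. Reiter, {\it On globally nilpotent differential equations}, J. Differential Equations 248 (2010), 2736--2745.

\bibitem{Dw} B. Dwork, {\it Differential operators with nilpotent $p$-curvature}, Amer. J. Math. 112 (1990), 749--786.

\bibitem{FLQ} J. Fres\'an, Y. H. J. Lam and Y. Qin, {\it On Siegel's problem and Dwork's conjecture for $G$-functions}, arXiv:2502.02147.

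\bibitem{Fu} H. Furstenberg, {\it Algebraic functions over finite fields}, J. Algebra 7 (1967), 271--277.

\bibitem{GP} S. Ghazouani and L. Pirio, {\it Moduli spaces of flat tori and elliptic hypergeometric functions}, M\'em. Soc. Math. Fr. 164 (2020).

\bibitem{HK} M. van Hoeij and V. J. Kunwar, {\it Classifying (almost)-Belyi maps with five exceptional points}, arXiv:1604.08158.

\bibitem{HSZ} M. van Hoeij, D. van Straten and W. Zudilin, {\it A hyperelliptic saga on a generating function of the squares of Legendre polynomials}, arXiv:2306.04921.

\bibitem{Ka} N. M. Katz, {\it Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton University Press, 1990.

\bibitem{Kr} D. Krammer, {\it An example of an arithmetic Fuchsian group}, J. Reine Angew. Math. 473 (1996), 69--85.

\bibitem{PS} M. van der Put and M. F. Singer, {\it Galois theory of linear differential equations}, Grundlehren Math. Wiss. 328, Springer, 2003.

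\bibitem{Re} S. Reiter, {\it Halphen's transform and middle convolution}, arXiv preprint, 2009.

\bibitem{Sc} W. Schmid, {\it Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973), 211--319.

\bibitem{Za} D. Zagier, {\it Integral solutions of Ap\'ery-like recurrence equations}, in: Groups and symmetries, CRM Proc. Lecture Notes 47, Amer. Math. Soc., 2009, 349--366.

\end{thebibliography}

\end{document}
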